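\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{\textsc{A short proof of the arithmetic Riemann--Roch formula for pointed curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\adeg}{\widehat{deg}}
\newcommand{\ac}{\widehat{\mathrm c}_1}
\newcommand{\cc}{\mathrm c_1}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\OO}{\mathcal O}
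\newcommand{\XX}{\mathcal X}
\newcommand{\BS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\widetilde S}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
Freixas i Montplet proved an arithmetic Riemann--Roch theorem for the sheaves $\omega^{k+1}(k\sigma_1+\ldots+k\sigma_n)$ on a pointed stable curve with its hyperbolic metric. We give a short proof, valid for all $k\geq0$ and including the exact constant, in which the curve is never deformed. We close each cusp with a small cap and compare the resulting compact surface with two rotationally symmetric spheres. The caps cancel, and the constant attached to a cusp is read off from the norms of the monomials on $\PP^1$. Stability is not needed.
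\end{abstract}

\tableofcontents

\section{Introduction}

Fix an arithmetic ring $(\OO,\Sigma,F_\infty)$ of dimension $0$ or $1$, with spectrum $\BS$. By a \emph{pointed curve} we mean a flat projective family $\pi:\XX\to\BS$ of geometrically connected nodal curves, with smooth generic fiber of genus $g$, together with $n\geq0$ disjoint sections $\sigma_1,\ldots,\sigma_n$ in the smooth locus. Generically smooth pointed stable curves are examples. Put
\[
D=\sigma_1+\ldots+\sigma_n,\qquad \omega=\omega_{\XX/\BS},\qquad L=\omega(D),\qquad
\lambda_{k+1}=\det R\pi_*(\omega\otimes L^k).
\]
When $2g-2+n>0$, the punctured complex fibers are hyperbolic. The hyperbolic metric yields a singular hermitian line bundle $L_{\hyp}$, the Wolpert metric on $\psi=\bigotimes_j\sigma_j^*\omega$, and a Quillen type metric on $\lambda_{k+1}$ defined through the Selberg zeta function. Section \ref{sec:conv} recalls these objects, as well as the constant $C(g,n)$ and the divisor of nodes $\Delta_{\XX/\BS}$. Our purpose is a new proof of the main theorem of \cite{F2}.

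\begin{theoremA}
Let $(\pi:\XX\to\BS;\sigma_1,\ldots,\sigma_n)$ be a pointed curve with $2g-2+n>0$, and let $k\geq0$ be an integer.\\
i. For $\XX$ regular, we have in $\widehat{\mathrm{CH}}{}^1(\BS)$
\[
12\,\ac(\lambda_{k+1,Q})-\Delta_{\XX/\BS}+\ac(\psi_W)
=(6k^2+6k+1)\,\pi_*\big(\ac(L_{\hyp})^2\big)+\ac\big(\OO(C(g,n))\big).
\]
ii. For $\OO$ the ring of integers of a number field, and $\XX$ regular or not, we have
\[
12\adeg\lambda_{k+1,Q}-\adeg\Delta_{\XX/\BS}+\adeg\psi_W
=(6k^2+6k+1)\,(L_{\hyp})^2+\adeg\OO(C(g,n)).
\]
\end{theoremA}

The proof runs as follows. Let $U$ be a punctured complex fiber. Closing its cusps with caps at height $T$ gives a smooth compact surface $X_T$, to which the Riemann--Roch theorem of Deligne and Gillet--Soul\'e applies. We also join two copies of a standard cusp along a horocycle of length about $2\pi M$, twist the line bundle positively along the seam, and cap both ends. This gives a sphere $S_M$. In the formal combination
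\begin{equation}\label{eq:comb}
X_T-n\,S_N+\tfrac n2\,S_{2N}
\end{equation}
the caps cancel, because each sphere has two of them. The seams cancel too, because one is twice as long as the other. By finite propagation speed, the wave trace of \eqref{eq:comb} up to time $2\log N$ consists \emph{exactly} of Selberg's identity and hyperbolic terms for $U$. Elementary eigenvalue bounds then show that its determinant tends to the Selberg zeta value, times the area factor known from the compact case (Theorem \ref{thm:limit}). Finally, the determinant of $S_M$ is given by Riemann--Roch on $\PP^1_\ZZ$, where the monomials form an orthogonal basis (Proposition \ref{prop:model}).

As in \cite{F2}, a Hilbert--Samuel formula follows at once.

\begin{theoremB}
In the situation of Theorem A ii, as $k\to\infty$,
\[
\adeg\lambda_{k+1,L^2}=\frac{k^2}{2}\,(L_{\hyp})^2+O(k\log k).
\]
\end{theoremB}

For stable curves Theorem A is due to Freixas i Montplet, in \cite{F1} for $k=0$ and in \cite{F2} for $k\geq1$; the latter also announces an extension to semi-stable curves. His proof reaches the pointed curve on the boundary of $\overline{\mathcal M}_{g+n,0}$. It uses clutching morphisms, Wolpert's pinching expansion, the behavior under pinching of the Selberg zeta function, of the $L^2$ metric and of the Deligne pairing, and Burger's theorem on small eigenvalues. None of these is used here, nor is any result of \cite{F1,F2}. Our inputs are the classical statements (R1)--(R5) of Section \ref{sec:conv}. The first two, which concern compact surfaces, are also inputs of the original proof.

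The idea of smoothing the metric on a fixed curve is not new. It appears in the work of Jorgenson--Lundelius \cite{JL} and in the theses of Hahn \cite{Hahn} and De Gaetano \cite{DG}. The difficulty along this road is the constant, which \cite{Hahn} leaves undetermined. Freixas i Montplet and von Pippich \cite{FvP} determine it for $k=0$, also for orbifolds, by Mayer--Vietoris formulae and asymptotics of special functions. Our Lemma \ref{lem:pairing} is a qualitative form of their computation of Deligne pairings. Finski \cite{Fi1} treats all $k$, with twisting bundles, by heat kernel estimates. The cancellation between two surfaces with equal ends is the principle of his relative compact perturbation theorem, and of \cite{JL} before it. He fixes the constant in \cite{Fi3}, using the results of Freixas i Montplet. What we add is the spheres $S_M$ and the combination \eqref{eq:comb}. They produce the constant directly, and they allow us to take traces and determinants on smooth compact surfaces only.

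Section \ref{sec:conv} contains the definitions and the quoted results. Section \ref{sec:caps} constructs the capped surfaces and computes the determinant of $S_M$. Section \ref{sec:limit} studies \eqref{eq:comb}. Theorems A and B are deduced in Section \ref{sec:main}.

\section{Conventions and notations}\label{sec:conv}

\paragraph{Constants.} The integer $k\geq0$ is fixed. We write $\kappa=k+\frac12$, $\nu=2g-2+n$ and
\begin{gather*}
a_k=2\zeta'(-1)-\kappa^2+\kappa\log(2\pi)+\sum_{j=1}^{2k}(j-\kappa)\log j+\frac{3k+1}{6}\log2,\\
b_k=2^{k+1}(2k)!\,\pi^{2k+1},\qquad
C(g,n)=\exp\Big(\nu\Big(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12\Big)\Big).
\end{gather*}

\paragraph{Cuspidal and Wolpert metrics.} A conformal metric $\rho^2|dw|^2$ on a Riemann surface has an area form $d\mu$, and induces on $\omega$ the metric $\|dw\|^2=2/\rho^2$. We write $w=x+i\theta$, and realize the hyperbolic plane $\HH$ as $\{x>0\}$ with $\rho=1/x$.

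Let $U$ be the complement of a finite set $D$ in a compact Riemann surface $X$. A smooth conformal metric on $U$ is \emph{cuspidal} if each puncture is the center of a holomorphic coordinate $q=e^{-w}$ in which the metric is $|dw|^2/x^2$ for $x$ large. Such an \emph{rs} coordinate is unique up to rotation. The complete hyperbolic metric is cuspidal. A cuspidal metric induces a pre-log-log metric on $L=\omega(D)$, with $\|dq/q\|=\sqrt2\,x$ in the cusps. The \emph{Wolpert metric} on the fiber of $\omega$ at a puncture is given by $\|dq\|_W=1$.

We use repeatedly that a hermitian line bundle with a holomorphic frame of norm $e^{f(x)}$ has first Chern form $-f''(x)\,dx\,d\theta/2\pi$.

\paragraph{Laplacians and $L^2$ metrics.} A \emph{surface} $Y$ will be a Riemann surface with a complete smooth conformal metric and a smooth hermitian holomorphic line bundle $A$. On a hyperbolic surface we always take $A=\omega^k$. On sections of $A^{-1}$ we have the operator and the Bochner formula
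\[
P=2\,\overline\partial{}^*\overline\partial=\nabla^*\nabla+V,\qquad V\,d\mu=2\pi\,\cc(A).
\]
Thus $V=k$ in the hyperbolic case. For $Y$ compact, $\det Y$ denotes the zeta regularized product of the non-zero eigenvalues of $P/2$. Integration against $d\mu/2\pi$ defines $L^2$ metrics on $H^0(\omega\otimes A)$ and on $H^1(\omega\otimes A)^\vee=H^0(A^{-1})$, hence on the determinant of cohomology $\lambda(\omega\otimes A)$. The Quillen metric is $(\det Y)^{-1/2}\|\cdot\|_{L^2}$.

\paragraph{Selberg zeta function and Quillen metric.} For $U$ hyperbolic of finite area, let
\[
Z(U,s)=\prod_\gamma\prod_{j\geq0}\big(1-e^{-(s+j)\ell_\gamma}\big),\qquad\Real s>1,
\]
where $\gamma$ runs over the oriented primitive closed geodesics and $\ell_\gamma$ is the length.\footnote{This is the usual Selberg zeta function. The word ``simple'' in the definition given in \cite{F2} is to be read as ``primitive''.} It continues meromorphically, and $s=1$ is a simple zero. Set
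\[
Z^*(U)=2Z'(U,1)\quad\text{if }k=0,\qquad Z^*(U)=Z(U,k+1)\quad\text{if }k\geq1.
\]
The integrals defining the $L^2$ metric on $\lambda(\omega\otimes L^k)$ converge for the hyperbolic metric, and we put
\begin{equation}\label{eq:quillen}
\|\cdot\|_Q=\big(e^{\nu a_k}\,b_k^{-n/2}\,Z^*(U)\big)^{-1/2}\,\|\cdot\|_{L^2}.
\end{equation}
This is the metric of \cite{F2}. Indeed, the constant $E_{k+1}(g,n)$ used there equals $e^{\nu a_k}b_k^{-n/2}$ for $k\geq1$, and twice this for $k=0$.

\paragraph{Arithmetic setting.} On a pointed curve these constructions are made in each complex fiber. We put $\Delta_{\XX/\BS}=\sum_\wp n_\wp\,\wp$, where $n_\wp$ counts the nodes of the geometric fiber over $\wp$. A node with local equation $t_1t_2=\varpi^e$, for a uniformizer $\varpi$, is counted $e$ times.\footnote{If $\XX$ is regular, then $e=1$ for every node. In general this is the multiplicity of the pull-back of the boundary divisor, which is what enters the proof in \cite{F2}. It is forced by compatibility with base change.} The same symbol denotes $\OO(\Delta_{\XX/\BS})$ with $\|1\|=1$.

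Hermitian line bundles on $\BS$ are written additively. For an invariant family $t=(t_\sigma)_{\sigma\in\Sigma}$ of real numbers, $[t]$ is the trivial bundle with $\|1\|_\sigma=e^{-t_\sigma}$. We put $\OO(C)=[-\log C]$. The metrized Deligne pairing \cite{Deligne} is symmetric and bilinear, and for smooth metrics
\begin{align}
\big\langle(A_1,e^f\|\cdot\|),A_2\big\rangle&=\big\langle(A_1,\|\cdot\|),A_2\big\rangle-\Big[\int f\,\cc(A_2)\Big],\label{eq:change}\\
\langle\OO(D),A\rangle&=\sum_j\sigma_j^*A-\Big[\int\log\|1_D\|\,\cc(A)\Big].\label{eq:restr}
\end{align}
Here and below, an equality of hermitian line bundles is an isometry \emph{whose underlying isomorphism does not depend on the metrics}. Formula \eqref{eq:change} extends the pairing to pre-log-log metrics. The class of $\langle L_{\hyp},L_{\hyp}\rangle$ is $\pi_*(\ac(L_{\hyp})^2)$ in case i of Theorem A, and its degree is $(L_{\hyp})^2$ in case ii \cite{Bost,Kuhn,BKK}.

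\paragraph{Results taken from the literature.} We use the following five statements.

\medskip\noindent
(R1) \emph{Riemann--Roch for smooth metrics.} For a line bundle $A$ on $\XX$ put
\[
B(\omega,A)=\langle\omega,\omega\rangle+6\langle A,\omega\otimes A\rangle.
\]
In any genus, and for all smooth metrics on $\omega$ and $A$,
\[
12\,\lambda(\omega\otimes A)_Q-\Delta_{\XX/\BS}=B(\omega,A)-[\log C(g,0)].
\]
The isomorphism on the generic fiber and its metric property are Deligne's \cite[Th.~9.9 and 11.4]{Deligne}, and the constant is due to Gillet--Soul\'e \cite{GS1,GS2}. For the order along the singular fibers of a regular model see \cite{Saito,Eriksson}. The general case follows by passing to the minimal resolution. This replaces a node of multiplicity $e$ by $e$ nodes and changes neither $\lambda$ nor the pairings.

\medskip\noindent
(R2) \emph{Compact hyperbolic surfaces} \cite{DP,Sarnak,BS}. If $Y$ is compact hyperbolic of genus $g$, then $\det Y=e^{(2g-2)a_k}Z^*(Y)$.\footnote{To compare normalizations, multiply Sarnak's determinant of the scalar laplacian shifted by $k(k+1)$ by the remaining eigenvalues $(k+m)(k+1-m)$ of $P$, for $1\leq m\leq k$, taken $(2m-1)(g-1)$ times. Passing from $P$ to $P/2$ contributes $2^{(3k+1)(g-1)/3+\dim\ker P}$.}

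\medskip\noindent
(R3) \emph{Wave kernels} \cite{CGT}. A \emph{test function} is an even $\varphi\in C_c^\infty(\RR)$, and we put $\hphi(r)=\int_\RR\varphi(u)\cos(ru)\,du$. On any surface $Y$, the solutions of $(\partial_u^2+P-\kappa^2)f=0$ propagate with speed at most $1$. The operator
\[
\int_\RR\varphi(u)\cos\big(u\sqrt{P-\kappa^2}\big)\,du
\]
has a smooth kernel $K_Y(w,w')$. If $\supp\varphi\subset(-R,R)$, it vanishes for $d(w,w')\geq R$. If $Y$ is compact, then $\int K_Y(w,w)\,d\mu=\sum\hphi(r)$, the sum being over the eigenvalues $\kappa^2+r^2$ of $P$.

For an automorphism $\gamma$ of $Y$, let $K_Y^\gamma(w)$ be the number obtained from $K_Y(w,\gamma w)$ by identifying the two fibers through $\gamma$. If a group $\Gamma$ acts freely and properly, then $K_{\Gamma\backslash Y}(w,w)=\sum_\gamma K_Y^\gamma(w)$. On $\HH$, the operator $P-\kappa^2+\frac14$ is the Maass laplacian of weight $-2k$. For $\gamma$ hyperbolic of translation length $\ell$ and $m\geq1$, Selberg's orbital integral is \cite[Ch.~4]{Hejhal}
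\begin{equation}\label{eq:orbital}
\int_{\gamma^\ZZ\backslash\HH}K_\HH^{\gamma^m}\,d\mu=\frac{\ell\,\varphi(m\ell)}{2\sinh(m\ell/2)}.
\end{equation}

\medskip\noindent
(R4) \emph{Prime geodesic theorem} \cite[Th.~10.5]{Iwaniec}. On a hyperbolic surface of finite area, the function $\Pi(u)=\sum_{\gamma,m:\,m\ell_\gamma\leq u}\ell_\gamma$ equals $e^u+O(e^{(1-\delta)u})$ for some $0<\delta<\frac12$. The error term matters only when $k=0$.

\medskip\noindent
(R5) \emph{Kato's inequality} \cite{HSU}. On a compact surface with $V\geq0$ we have $\Tr e^{-tP}\leq\Tr e^{-t\Delta_0}$ for $t>0$, where $\Delta_0$ is the laplacian on functions.

\section{Capped surfaces}\label{sec:caps}

\subsection{Caps and model spheres}

Fix a smooth non-decreasing function $\eta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $T\geq1$ write $\eta_T(x)=\eta(x-T)$, and define functions $\rho$ and $v$ of $x>0$ by
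\[
\frac1\rho=x+\eta_T\cdot(Te^{x-T}-x),\qquad
v'=\frac{1-\eta_T}{x}+\eta_T\int_x^\infty\rho^2,\qquad v(T)=\log(\sqrt2\,T).
\]
For $x\leq T$ they take the hyperbolic values $1/x$ and $\log(\sqrt2\,x)$.

\begin{lemma}\label{lem:cap}
The metric $\rho^2|dw|^2$ and the function $v$ extend smoothly across $q=0$. The disc $\{x\geq T\}$ is bi-Lipschitz to a flat disc of radius $1/T$, uniformly in $T$. Moreover
\[
\rho\leq1/x,\qquad v\leq\log(\sqrt2\,x),\qquad-\rho'\geq\rho^2,\qquad-v''\geq\rho^2.
\]
\end{lemma}

\begin{proof}
For $x\geq T+1$ the metric is $(e^T/T)^2|dq|^2$, and $v$ is an affine function of $|q|^2$. For $x\geq T$ we have $1\leq\rho\,Te^{x-T}\leq e$. This proves the first two claims. On $x\geq T$ the function $Te^{x-T}-x$ is non-negative and non-decreasing, so $1/\rho\geq x$ and $(1/\rho)'\geq1$. Hence $\int_x^\infty\rho^2\leq1/x$. It follows that $v'\leq1/x$ and
\[
-v''=\frac{1-\eta_T}{x^2}+\eta_T\rho^2+\eta_T'\Big(\frac1x-\int_x^\infty\rho^2\Big)\geq\rho^2.\qedhere
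\]
\end{proof}

\begin{construction}[Caps]
Given a cuspidal metric and $T$ large, replace the metric by $\rho^2|dw|^2$ on each disc $\{x\geq T\}$. We call these discs \emph{caps}, and write $\omega_T$ for $\omega$ with the induced smooth metric. Let $L_T$ be $L$ with its metric changed on the caps to $\|dq/q\|=e^v$; this metric is smooth too. Starting from the hyperbolic metric on $U\subset X$, and taking $A=L_T^k$, we obtain a compact surface $X_T$. By Lemma \ref{lem:cap} it has $V\geq k$ everywhere.
\end{construction}

Let $y(\xi)$ be the convolution of $|\xi|$ with a fixed even smooth bump function of integral $1$, supported in $[-1,1]$ and non-increasing on $[0,1]$. Then $y$ is even, convex and positive, $|y'|\leq1$, and $y=|\xi|$ for $|\xi|\geq1$. As $y''$ is non-increasing on $[0,1]$,
\begin{equation}\label{eq:y}
1-y'^2\leq2(1-|y'|)=2\int_{|\xi|}^1y''\leq2y''\qquad(|\xi|\leq1).
\end{equation}
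Fix an integer $c\geq3\kappa/y(0)^2$.

\begin{construction}[Model spheres]
Let $\St$ be the complex plane, with coordinate $z$, real part $\xi$, and metric $|dz|^2/y(\xi)^2$. Give it the bundle $A=\omega^k\otimes F$, where $F$ is trivial with $\|1\|=e^{-cy(\xi)}$. These data are invariant under imaginary translations and under $z\mapsto-z$. On $\{\xi>1\}$ the function $e^{cz}$ is a unitary holomorphic frame of $F$. So this part of $\St$ is identified with the corresponding part of $\HH$, compatibly with the translations in $2\pi i\ZZ$.

For an integer $M\geq1$, the coordinates $w=z/M$ and $q=e^{-w}$ identify $\St/2\pi iM\ZZ$ with $\PP^1\setminus D$, where $D=\{0,\infty\}$. The metric is cuspidal, with \emph{rs} coordinates $q$ and $1/q$ valid for $|x|\geq1/M$. The bundle $F$ extends smoothly as $\OO(cMD)$, with unitary frames $q^{-cM}$ near $0$ and $q^{cM}$ near $\infty$. Capping both cusps at height $T$, and taking $A=L_T^k\otimes F$, we obtain a compact surface $S_M$.
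\end{construction}

From now on $N$ is an integer tending to infinity, and
\[
T=N^4,\qquad R=2\log N,\qquad M\in\{N,2N\}.
\]
Implied constants may depend on $k$ and on the curve, but not on $N$.

\subsection{Deligne pairings}

\begin{lemma}\label{lem:pairing}
There is a real number $\beta_T$, depending only on $T$ and $k$, such that for every pointed curve with an $F_\infty$-invariant cuspidal metric, and $T$ large,
\[
B(\omega_T,L_T^k)=(6k^2+6k+1)\langle L,L\rangle-\psi_W+[n\beta_T].
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a term $[nt]$, with $t$ depending only on $T$ and $k$. Give $\OO(D)$ the smooth metric of $L_T\otimes\omega_T^{-1}$, so that $\|1_D\|=1$ off the caps. All the integrals below are then taken over the caps, where the integrands are universal functions of $q$.

By \eqref{eq:change}, $\langle L_T,L_T\rangle\equiv\langle L,L\rangle$. The residue trivializes $\sigma_j^*L$, and at each complex place the trivializing section is $dq/q$. The norms at $q=0$ of $dq/q$ in $L_T$ and of $dq$ in $\omega_T$ depend only on $T$. So \eqref{eq:restr} gives $\langle\OO(D),L_T\rangle\equiv0$ and $\langle\OO(D),\omega_T\rangle\equiv\psi_W$. Therefore
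\[
\langle\omega_T,L_T\rangle\equiv\langle L,L\rangle,\qquad
\langle\omega_T,\omega_T\rangle\equiv\langle L,L\rangle-\psi_W.
\]
Insert these in $B(\omega_T,L_T^k)=\langle\omega_T,\omega_T\rangle+6k\langle\omega_T,L_T\rangle+6k^2\langle L_T,L_T\rangle$.
\end{proof}

The value of $\beta_T$ will not be needed.

\subsection{The determinant of the model spheres}

\begin{proposition}\label{prop:model}
There is a real number $\mathfrak a$, independent of $N$ and $M$, such that
\[
6\log\det S_M=\mathfrak aM+2\beta_T-6\log b_k-\log C(0,0)+o(1).
\]
\end{proposition}

\begin{proof}
In this proof $\sim$ means equality up to a constant multiple of $M$ and a term $o(1)$. We work on $(\PP^1_\ZZ;0,\infty)$, where $\psi_W$ is trivial. The bundle $\omega\otimes L^k\otimes F$ has no $H^1$. Its $H^0$ has the $\ZZ$-basis $e_j=q^j(dq/q)^{k+1}$, $|j|<cM$, which is orthogonal by rotation invariance. So (R1) reads
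\begin{equation}\label{eq:rrmodel}
6\log\det S_M=6\sum_j\log\|e_j\|^2_{L^2}+\adeg B(\omega_T,L_T^k\otimes F)-\log C(0,0).
\end{equation}

\emph{Step 1: the pairings.} Write a dot for the degree of a pairing. The frame $dq/q$ trivializes $L$ over $\ZZ$ and has norm $\sqrt2\,y/M$. Also $\cc(F)=cMy''\,d\xi\,d\theta/2\pi$, which vanishes on the caps, and $F$ is isometrically trivial along $D$. From \eqref{eq:change} and \eqref{eq:restr}, with $\int y''\,d\xi=2$ and $\int(\log y)''\,d\xi=0$, we get $F\cdot\OO(D)=0$ and
\begin{gather*}
L\cdot L=M\int\log(\sqrt2\,y/M)\,(\log y)''\,d\xi\sim0,\qquad
F\cdot F=c^2M\int yy''\,d\xi\sim0,\\
F\cdot\omega_T=F\cdot L_T=-cM\int\log(\sqrt2\,y/M)\,y''\,d\xi\sim2cM\log M.
\end{gather*}
Twisting by $F$ adds $6\langle F,\omega_T\otimes L_T^{2k}\otimes F\rangle$ to $B(\omega_T,L_T^k)$. Hence Lemma \ref{lem:pairing} gives
\begin{equation}\label{eq:Bmodel}
\adeg B(\omega_T,L_T^k\otimes F)\sim2\beta_T+12(2k+1)\,cM\log M.
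\end{equation}

\emph{Step 2: the norms.} Without the caps, $\|e_j\|^2_{L^2}$ would equal $M^{-2k-1}\Phi(j/M)$, where
\[
\Phi(t)=2^{k+1}\int_\RR y^{2k}e^{-2cy-2t\xi}\,d\xi\ \geq\ \Phi(0),\qquad|t|<c.
\]
The norm does not depend on the conformal factor of the surface, only on the metric of $A$. Since $v\leq\log(\sqrt2\,x)$ and $cM-|j|\geq1$, the caps alter its square by $O\big(\int_T^\infty x^{2k}e^{-2x}dx\big)=O(e^{-T})$. So they alter $\sum_j\log\|e_j\|^2_{L^2}$ by $O(M^{2k+2}e^{-T})=o(1)$.

The function $\Phi$ is even, and $\Phi(t)-2^{k+1}(2k)!\,(2c+2t)^{-2k-1}$ is analytic at $t=-c$. Therefore
\[
\Psi(t)=\Phi(t)\Big(2\cos\frac{\pi t}{2c}\Big)^{2k+1}
\]
is smooth and positive on $[-c,c]$, with $\Psi(\pm c)=b_k(2c)^{-2k-1}$. The trapezoid rule gives $\sum_{|j|<cM}\log\Psi(j/M)\sim-\log\Psi(c)$. Moreover $\prod_{|j|<cM}2\cos(\pi j/2cM)=2cM$. Thus
\begin{align*}
\sum_j\log\|e_j\|^2_{L^2}
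&\sim-(2k+1)(2cM-1)\log M-(2k+1)\log(2cM)-\log\Psi(c)\\
&=-2(2k+1)\,cM\log M-\log b_k.
\end{align*}
Insert this and \eqref{eq:Bmodel} in \eqref{eq:rrmodel}. The terms in $M\log M$ cancel.
\end{proof}

\section{Degeneracy of the determinant}\label{sec:limit}

In this section $U\subset X$ is a hyperbolic surface of genus $g$ with $n$ cusps. Fix $a\geq1$ such that the discs $\{x\geq a\}$ around the punctures are embedded and disjoint.

\begin{theorem}\label{thm:limit}
As $N\to\infty$,
\[
\log\det X_T-n\log\det S_N+\frac n2\log\det S_{2N}\ \longrightarrow\ \nu a_k+\log Z^*(U).
\]
\end{theorem}

The proof combines bounds on the eigenvalues with an exact identity between traces.

\subsection{Bounds on the eigenvalues}

\begin{lemma}\label{lem:spec}
i. On $X_T$, the non-zero eigenvalues of $P$ are bounded below by a positive constant. On $S_M$, all the eigenvalues are at least $k+\frac14$.\\
ii. $\Tr(1+P)^{-2}$ is $O(\log N)$ on $X_T$, and $O(N)$ on $S_M$.
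\end{lemma}

\begin{proof}
\emph{i}. Let $f$ be a section on a cylinder with coordinate $w$, and $h(x)$ a real function such that $h|f|^2$ tends to $0$ at both ends. Expanding $\int|\nabla_xf+hf|^2\,dx\,d\theta\geq0$ and integrating by parts gives Hardy's inequality
\begin{equation}\label{eq:hardy}
\int|\nabla f|^2\,d\mu\geq\int|\nabla_xf|^2\,dx\,d\theta\geq\int(h'-h^2)|f|^2\,dx\,d\theta.
\end{equation}
On a capped cusp, $h=-\rho/2$ satisfies $h'-h^2\geq\rho^2/4$, by Lemma \ref{lem:cap}.

Consider $X_T$. If $k\geq1$, then $P\geq V\geq k$. If $k=0$, let $f$ be a function with mean zero on the fixed connected region obtained by removing the discs $\{x>2a\}$. By Poincar\'e's inequality, its $L^2$ norm on this region is $O(\|df\|)$. Let $\chi$ be a fixed cutoff supported in the discs $\{x>a\}$ and equal to $1$ for $x\geq2a$. By \eqref{eq:hardy}, $\|\chi f\|\leq2\|d(\chi f)\|=O(\|df\|)$. So $\|f\|=O(\|df\|)$ on a hyperplane, and the min-max principle gives the claim.

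On $S_M$, write the metric as $\varrho(x)^2|dw|^2$ and take $h=-\frac12y'(Mx)\varrho(x)$. By \eqref{eq:hardy} it suffices to check that $V+(h'-h^2)/\varrho^2\geq k+\frac14$. This holds on the two capped cusps $|\xi|\geq1$. For $|\xi|\leq1$ we have $\varrho=M/y$ and $y(0)\leq y\leq1$, and we compute
\[
V=ky'^2+(cy^2-ky)y'',\qquad
V+\frac{h'-h^2}{\varrho^2}=\Big(k+\frac14\Big)y'^2+(cy^2-\kappa y)y''.
\]
Since $cy^2-\kappa y\geq2\kappa$, the bound follows from \eqref{eq:y}. Note also that $V\geq0$.

\emph{ii}. By (R5) and $(1+P)^{-2}=\int_0^\infty te^{-t(1+P)}dt$, we may replace $P$ by $\Delta_0$. By the min-max principle, $\Tr(1+\Delta_0)^{-2}$ increases if the surface is cut into pieces with Neumann conditions. It changes by a bounded factor under a uniformly bi-Lipschitz change of metric. For a flat cylinder of height $1$ and circumference $l$ it is $O(1+l)$, as the eigenvalues are $\pi^2i^2+4\pi^2j^2/l^2$ with $i\geq0$, $j\in\ZZ$.

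Cut each cusp into its cap and annuli $\{t\leq x\leq t'\}$ with $2t\leq t'\leq4t$, starting from $x=a$ on $X_T$ and from $|x|=1/M$ on $S_M$. There are $O(\log N)$ annuli. Each is uniformly bi-Lipschitz to the flat cylinder with $l=1/t$. Together they contribute $O(\log N)$ on $X_T$ and $O(N)$ on $S_M$. The caps, and the fixed remaining part of $X_T$, contribute $O(1)$. The remaining part $\{|\xi|\leq1\}$ of $S_M$ is uniformly bi-Lipschitz to the cylinder with $l=M$, and contributes $O(N)$.
\end{proof}

\subsection{A trace identity}

\begin{lemma}\label{lem:local}
Let $Y_1,Y_2$ be surfaces which share an open set, with its metric and bundle. Let $\chi$ be a smooth function on this set, whose support is closed in both surfaces, and which equals $1$ near two points $w,w'$. Assume that $\supp\varphi\subset(-R,R)$ and
\[
d_{Y_1}(w,p)+d_{Y_2}(p,w')\geq R\qquad\text{for all }p\in\supp d\chi.
\]
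Then $K_{Y_1}(w,w')=K_{Y_2}(w,w')$.
\end{lemma}

\begin{proof}
Let $f$ be a smooth section supported within a small distance $\varepsilon$ of $w'$, and put $f_i(u)=\cos(u\sqrt{P-\kappa^2})f$ on $Y_i$. The section $f_1-\chi f_2$ on $Y_1$ has zero Cauchy data and solves the wave equation with source $-[P,\chi]f_2$. This source is supported on $\supp d\chi$, and at a point $p$ it vanishes before the time $d_{Y_2}(p,w')-\varepsilon$. By Duhamel's formula it needs a further time $d_{Y_1}(w,p)$ to reach $w$. So $f_1(u)=f_2(u)$ at $w$ for $|u|<R-\varepsilon$. For $\varepsilon$ small this range contains $\supp\varphi$, and we integrate against $\varphi$.
\end{proof}

For a compact surface $Y$ and a hyperbolic surface $U$ of finite area, define
\[
W_Y(\varphi)=\sum_{\kappa^2+r^2>0}\hphi(r),\qquad
H_U(\varphi)=\sum_\gamma\sum_{m\geq1}\frac{\ell_\gamma\,\varphi(m\ell_\gamma)}{2\sinh(m\ell_\gamma/2)}.
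\]
The first sum runs over the non-zero eigenvalues of $P$. Put $G_U=H_U$ if $k\geq1$, and $G_U(\varphi)=H_U(\varphi)-\hphi(i/2)$ if $k=0$. To dispose of Selberg's identity term, we fix an auxiliary compact hyperbolic surface $X'$ of genus $2$.

\begin{proposition}\label{prop:trace}
For $N$ large, the linear form
\[
\Lambda=W_{X_T}-nW_{S_N}+\frac n2W_{S_{2N}}-G_U-\frac\nu2\,(W_{X'}-G_{X'})
\]
vanishes on all test functions supported in $(-R,R)$.
\end{proposition}

\begin{proof}
Fix such a function $\varphi$. Divide $X_T$ and $S_M$ into the \emph{outer discs} $\{|x|\geq N^2\}$ and the remaining \emph{inner part}. The circle $x=N^2$ is at distance at least $\log N=R/2$ from the circles $x=2a$ and $x=T/2$. Apply Lemma \ref{lem:local} with $w=w'$ and a cutoff that varies in $a<x<2a$. It shows that the integral of $K(w,w)$ over an outer disc is the same number $I_{\rm out}$ for all the outer discs of the three surfaces. Apply it again with a cutoff that varies in $T/2<|x|<T$. It shows that on the inner parts $K(w,w)$ may be computed on the uncapped surfaces $U$ and $\St/2\pi iM\ZZ$.

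Let $K_0$ be the constant value of $K_\HH(w,w)$. With $\tau(w)=w+2\pi i$, put
\[
I_{\rm par}=\sum_{m\neq0}\int_{\tau^\ZZ\backslash\{0<x<N^2\}}K_\HH^{\tau^m}\,d\mu,
\qquad I=I_{\rm out}+I_{\rm par}-\frac{2\pi K_0}{N^2}.
\]
The sum is finite, and each integrand vanishes for small $x$.

\emph{Step 1: the surface $X_T$.} Write $U=\Gamma\backslash\HH$. The preimage $\HH'$ of the inner part is the complement of a family of horoballs, at mutual distance at least $2\log(N^2/a)\geq R$. So $K_\HH^\gamma$ vanishes on every one of these horoballs that $\gamma$ does not preserve. Group $\sum_\gamma K_\HH^\gamma$ by conjugacy classes. The class of $\gamma$ contributes the integral of $K_\HH^\gamma$ over $\HH'$ modulo the centralizer of $\gamma$.

The identity gives $K_0$ times the area $2\pi\nu-2\pi n/N^2$. A hyperbolic element preserves no horoball, so $\HH'$ may be replaced by $\HH$, and by \eqref{eq:orbital} these classes give $H_U(\varphi)$. A parabolic element preserves exactly one horoball, and all the others may be filled in. The parabolic classes are those of the non-zero powers of one generator for each cusp, so they give $nI_{\rm par}$. Hence
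\begin{equation}\label{eq:trX}
\int_{X_T}K(w,w)\,d\mu=2\pi\nu K_0+H_U(\varphi)+nI.
\end{equation}

\emph{Step 2: the spheres.} In the coordinate $z=Mw$ we have $\tau(z)=z+2\pi iM$, and we must integrate $\sum_mK_{\St}^{\tau^m}$ over $\tau^\ZZ\backslash\{|\xi|<MN^2\}$. We compare $\St$ with $\HH$ by Lemma \ref{lem:local}, with a cutoff that varies in $1<\xi<2$.

The term $m=0$ depends only on $\xi$, and equals $K_0$ for $|\xi|\geq MN^2$. So it contributes $MJ-4\pi K_0/N^2$, where $J=2\pi\int_\RR K_{\St}(\xi,\xi)\,y^{-2}d\xi$ does not depend on $M$.

Let $m\neq0$. For $p\in\HH$ with $\Real p\leq2$, the formula $\sinh\frac12d_\HH(p,\tau^mp)=\pi M|m|/\Real p$ gives
\begin{equation}\label{eq:far}
d_\HH(p,\tau^mp)\geq2\log(\pi M)>R.
\end{equation}
Since $|y'|\leq1$, the folding map $z\mapsto y(\xi)+i\Imag z$ from $\St$ to $\HH$ does not increase distances. It commutes with $\tau$. By \eqref{eq:far}, $K_{\St}^{\tau^m}$ therefore vanishes for $|\xi|\leq2$, as does $K_\HH^{\tau^m}$ for $0<\xi\leq2$. If $\Real z>2$ and $1\leq\Real p\leq2$, then
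\[
d_{\St}(z,p)+d_\HH(p,\tau^mz)\geq d_\HH(\tau^mz,\tau^mp)+d_\HH(p,\tau^mz)\geq d_\HH(p,\tau^mp)>R.
\]
Thus $K_{\St}^{\tau^m}=K_\HH^{\tau^m}$ for all $\xi>0$. The dilation $z=Mw$ is an isometry of $\HH$, and $z\mapsto-z$ exchanges the two halves of $\St$. So the terms $m\neq0$ contribute $2I_{\rm par}$, and
\begin{equation}\label{eq:trS}
\int_{S_M}K(w,w)\,d\mu=MJ+2I.
\end{equation}

\emph{Step 3: conclusion.} The kernel of $P$ is zero, except on $X_T$ and $X'$ when $k=0$. There it consists of the constants, and contributes $\hphi(i/2)$ to the trace. So \eqref{eq:trX}, its case $n=0$ applied to $X'$, and \eqref{eq:trS} read
\[
(W_{X_T}-G_U)(\varphi)=2\pi\nu K_0+nI,\quad
(W_{X'}-G_{X'})(\varphi)=4\pi K_0,\quad
W_{S_M}(\varphi)=MJ+2I.
\]
The numbers $K_0$, $I$ and $J$ all cancel in $\Lambda(\varphi)$.
\end{proof}

\subsection{From traces to determinants}

For $0\leq\alpha<\kappa$ consider the norm
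\[
\|\varphi\|_\alpha=\sum_{j=0}^4\int_\RR|\varphi^{(j)}(u)|\,e^{\alpha|u|}\,du.
\]
A linear form on test functions is \emph{admissible} if it is bounded for one of these norms. It then extends by continuity to the even smooth functions of finite norm. If $|\Imag r|\leq\alpha$, then $(1+|r|^4)|\hphi(r)|\leq\|\varphi\|_\alpha$. Consequently, if the non-zero eigenvalues on a compact surface $Y$ are at least $\kappa^2-\alpha^2$, then
\begin{equation}\label{eq:Wbound}
W_Y(\varphi)=O\big(\Tr(1+P)^{-2}\,\|\varphi\|_\alpha\big),
\end{equation}
with a constant depending only on $k$. In particular $W_Y$ is admissible.

The Gaussians $\varphi_t(u)=(2\pi t)^{-1/2}e^{-(\kappa^2t+u^2/t)/2}$ satisfy
\begin{equation}\label{eq:gauss}
\hphi_t(r)=e^{-t(\kappa^2+r^2)/2},\qquad
\int_0^\infty\varphi_t(u)\,\frac{dt}t=\frac{e^{-\kappa|u|}}{|u|},
\end{equation}
and $\|\varphi_t\|_\alpha$ decays exponentially as $t\to\infty$. For the forms $W$ occurring in $\Lambda$, and their linear combinations, put
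\[
\DD(W)=-\frac{d}{ds}\Big|_{s=0}\ \frac1{\Gamma(s)}\int_0^\infty W(\varphi_t)\,t^{s-1}\,dt,
\]
the integral being continued analytically from large $\Real s$. By \eqref{eq:gauss}, $\DD(W_Y)=\log\det Y$.

\begin{lemma}\label{lem:G}
The form $G_U$ is admissible, and $\DD(G_U)=\log Z^*(U)$.
\end{lemma}

\begin{proof}
Let $u_0>0$ be smaller than every $\ell_\gamma$. Then
\[
H_U(\varphi)=\int_{u_0}^\infty\frac{\varphi(u)\,d\Pi(u)}{2\sinh(u/2)},\qquad
\hphi(i/2)=\int_0^\infty2\cosh(u/2)\,\varphi(u)\,du.
\]
For $u\geq u_0$ we have $e^u/2\sinh(u/2)=2\cosh(u/2)+O(1)$. So (R4) and an integration by parts give $H_U(\varphi)-\hphi(i/2)=O(\|\varphi\|_{1/2-\delta})$. Hence $G_U$ is admissible, with $\alpha=\frac12-\delta$ if $k=0$ and $\alpha=\frac12$ otherwise.

As $t\to0$, we have $H_U(\varphi_t)=O(e^{-\varepsilon/t})$ for some $\varepsilon>0$. Let $\sigma\geq k+1$ with $\sigma>1$, and put $\vartheta=\frac12\big((\sigma-\frac12)^2-\kappa^2\big)$. Multiplying $\varphi_t$ by $e^{-\vartheta t}$ replaces $\kappa$ by $\sigma-\frac12$. So \eqref{eq:gauss} yields
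\[
\int_0^\infty e^{-\vartheta t}H_U(\varphi_t)\,\frac{dt}t
=\sum_{\gamma,m}\frac{e^{-\sigma m\ell_\gamma}}{m(1-e^{-m\ell_\gamma})}=-\log Z(U,\sigma).
\]
For $k\geq1$, take $\sigma=k+1$. For $k=0$, the function $G_U(\varphi_t)=H_U(\varphi_t)-1$ decays exponentially as $t\to\infty$, by admissibility. If we insert $e^{-\vartheta t}$ in the definition of $\DD(G_U)$, the result is therefore continuous at $\vartheta=0$. For $\vartheta=\sigma(\sigma-1)/2>0$ it equals $\log Z(U,\sigma)-\log\vartheta$, which tends to $\log(2Z'(U,1))$ as $\sigma\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:G} and (R2), $\DD(W_{X'}-G_{X'})=2a_k$. So the theorem asserts that $\DD(\Lambda)\to0$.

Let $\chi_R(u)=\eta(|u|-R+2)$. By Proposition \ref{prop:trace}, $\Lambda(\varphi_t)=\Lambda(\chi_R\varphi_t)$. For fixed $N$ and $\alpha<\kappa$, the norm $\|\chi_R\varphi_t\|_\alpha$ decays exponentially in $t+1/t$, because $\chi_R$ vanishes near $0$. Hence the Mellin transform of $\Lambda(\varphi_t)$ is entire, and we may integrate under the admissible form $\Lambda$. By \eqref{eq:gauss},
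\[
\DD(\Lambda)=-\Lambda(f_R),\qquad f_R(u)=\chi_R(u)\,\frac{e^{-\kappa|u|}}{|u|}.
\]
Since $R=2\log N$, for each fixed $\alpha<\kappa$ we have
\[
\|f_R\|_\alpha=O\Big(\frac{N^{-2(\kappa-\alpha)}}{\log N}\Big).
\]
The admissible forms $G_U$, $G_{X'}$ and $W_{X'}$ do not depend on $N$, so their values on $f_R$ tend to $0$. For the others we use \eqref{eq:Wbound} and Lemma \ref{lem:spec}. On $X_T$ there is a suitable $\alpha<\kappa$ independent of $N$, and $W_{X_T}(f_R)=O(N^{-2(\kappa-\alpha)})$. On $S_M$ we may take $\alpha=k$, because $\kappa^2-k^2=k+\frac14$. This gives
\[
W_{S_M}(f_R)=O\Big(N\cdot\frac{N^{-1}}{\log N}\Big)=O\Big(\frac1{\log N}\Big).
\]
All the terms of $\Lambda(f_R)$ tend to $0$.
\end{proof}

\section{The metrized Mumford isomorphism}\label{sec:main}

\begin{theorem}\label{thm:iso}
For every pointed curve with $2g-2+n>0$ and every $k\geq0$, there is an isometry of hermitian line bundles on $\BS$
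\[
12\,\lambda_{k+1,Q}-\Delta_{\XX/\BS}+\psi_W
\ \overset{\sim}{\longrightarrow}\
(6k^2+6k+1)\langle L_{\hyp},L_{\hyp}\rangle+\OO(C(g,n)).
\]
\end{theorem}

\begin{proof}
Cap all the complex fibers at height $T$, and let $\lambda_{k+1,T}$ be $\lambda_{k+1}$ with the resulting $L^2$ metric. By (R1) and Lemma \ref{lem:pairing}, there is an isomorphism $\iota$, independent of $T$, which for every large $T$ is an isometry
\begin{multline*}
12\,\lambda_{k+1,T}+[6\log\det X_T]-\Delta_{\XX/\BS}+\psi_W\\
\overset{\sim}{\longrightarrow}\ (6k^2+6k+1)\langle L_{\hyp},L_{\hyp}\rangle+[n\beta_T-\log C(g,0)].
\end{multline*}
Fix a complex place. By Lemma \ref{lem:cap} and dominated convergence, the metric of $\lambda_{k+1,T}$ tends to the hyperbolic $L^2$ metric. Insert Proposition \ref{prop:model} in Theorem \ref{thm:limit}. The terms $\mathfrak aM$ cancel, and we find
\[
6\log\det X_T=6\log\big(e^{\nu a_k}b_k^{-n/2}Z^*(U)\big)+n\beta_T-\frac n2\log C(0,0)+o(1).
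\]
By \eqref{eq:quillen}, the first term on the right turns the $L^2$ metric into the Quillen metric. The term $n\beta_T$ occurs on both sides of the isometry. Finally $C(g,0)\,C(0,0)^{-n/2}=C(g,n)$. So the norm of $\iota$, for the metrics in the statement, is $1+o(1)$. This norm does not depend on $N$, hence it is $1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
In Theorem \ref{thm:iso}, take first arithmetic Chern classes for i, and arithmetic degrees for ii.
\end{proof}

\begin{proof}[Proof of Theorem B]
As $k\to\infty$ we have $\log Z(U,k+1)\to0$ and $\log b_k=O(k\log k)$. Comparison of the sums with integrals gives
\[
\sum_{j=1}^{2k}j\log j-\kappa\sum_{j=1}^{2k}\log j=k^2+O(k\log k),
\]
so $a_k=O(k\log k)$. By \eqref{eq:quillen}, the degrees of $\lambda_{k+1,Q}$ and $\lambda_{k+1,L^2}$ differ by $O(k\log k)$. Theorem A ii now gives the expansion.
\end{proof}

\end{document}
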